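# The degree of a toric exponential sum with arbitrary support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adolphson and Sperber computed the degree of the $L$-function of a Laurent polynomial that is nondegenerate relative to a lattice. For many supports $J$ and primes $p$, no such polynomial exists. We treat every $J$ and every $p$. We define an explicit integer $d_p(J)$ from the $p$-adic absolute values of the minors of $J$, and an explicit nondegeneracy condition which always holds for general coefficients. The degree is at most $d_p(J)$, with equality if and only if the condition holds. In that case the cohomology is concentrated in the middle degree. We deduce polynomiality and purity theorems on affine space.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$, let $T=\mathbb G_m^n$, and let $\psi$ be a nontrivial character of $\mathbb F_p$. For a finite set $J\subset\mathbb Z^n\setminus\{0\}$ and $a\in k^J$, put
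$$f_a=\sum_{j\in J}a_jx^j .$$
Coefficients are allowed to vanish. For a regular function $f$ on a variety $Z/\mathbb F_q$, put
$$L(Z,f;t)=\exp\sum_{m\ge1}\frac{t^m}{m}\sum_{x\in Z(\mathbb F_{q^m})}\psi\big(\mathrm{Tr}_{\mathbb F_{q^m}/\mathbb F_p}f(x)\big).$$
Using another additive character of $\mathbb F_q$ amounts to scaling $f$. A constant term only multiplies $t$ by a root of unity.

Let $\mathcal L(f)$ be the Artin–Schreier $\overline{\mathbb Q}_\ell$-sheaf, where $\ell\ne p$, and set
$$D(f)=(-1)^n\chi_c(T,\mathcal L(f)).$$
This is the degree of the rational function $L(T,f;t)^{(-1)^{n-1}}$.

### 1.1. Previous results

Suppose $J$ spans $\mathbb R^n$. Let $\Delta=\operatorname{conv}(J\cup\{0\})$, let $M_J$ be the prime-to-$p$ saturation of $\mathbb ZJ$, and put
$$v_p(J)=n!\operatorname{Vol}(\Delta)/[\mathbb Z^n:M_J].$$
Extending [AS89] and [DL], Adolphson and Sperber [AS09] proved the following.

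* If $f$ has support $J$, then $0\le D(f)\le v_p(J)$ (Theorem 3.2).
* If $f$ is nondegenerate relative to $(\Delta,M_J)$, then $L(T,f;t)^{(-1)^{n-1}}$ is a polynomial of degree $v_p(J)$ (Theorem 4.10).
* There are corresponding degree and purity statements on products of tori and affine spaces (Theorem 4.20 and Corollaries 4.33–4.34).

Later general results retain a hypothesis of this type. Fu [Fu] computes the generic rank of the $\ell$-adic GKZ sheaf when nondegenerate polynomials exist. Liu [Li] computes its characteristic cycle for non-confluent exponent matrices that are square or whose sets of columns all keep their rank modulo $p$. Rojas-León [RL26] computes the rank of Gabber–Loeser hypergeometric sheaves when the exponents on each face of $\Delta$ not containing $0$ keep their rank modulo $p$. He also shows that the volume formula can fail without this hypothesis.

Certain degenerate families have been treated separately [AS00, Kz, RL06]; we compare with them after Theorem 3. To my knowledge, no formula for the generic degree was known for arbitrary $(J,p)$.

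### 1.2. The number $d_p(J)$

Write $w(j)=\langle w,j\rangle$ and $y_+=\max(y,0)$, and normalize $|p|_p=1/p$. For $J$ spanning $\mathbb R^n$, define
$$\phi_J(w)=\max_{B\subset J,\ |B|=n}\ |\det B|_p\prod_{i\in B}w(i)_+\qquad(w\in\mathbb R^n).$$
This function is continuous. By §3, it is a homogeneous polynomial $\phi_\sigma$ of degree $n$ on each maximal cone $\sigma$ of some complete unimodular fan. Let $m_{\sigma,1},\dots,m_{\sigma,n}$ be the linear forms dual to the primitive generators of $\sigma$. Define
$$d_p(J)=\sum_{\sigma}\frac{\phi_\sigma}{m_{\sigma,1}\cdots m_{\sigma,n}}. \tag{1}$$

For any continuous piecewise homogeneous polynomial of degree $n$, the sum (1) is a constant independent of the fan. For a product of the support functions of $n$ rational polytopes, it is their mixed volume, normalized by $\mathrm{MV}(\Delta,\dots,\Delta)=n!\operatorname{Vol}\Delta$. See [Br].

If $J$ does not span $\mathbb R^n$, we compute $d_p(J)$ in the lattice $\mathbb Z^n\cap\mathbb RJ$. We put $d_p(\emptyset)=1$.

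*Example.* For $J=\{(0,1),(1,1),(1,-1)\}$ we have
$$\phi_J=(w_1+w_2)_+\cdot\max\big(0,\ w_2,\ |2|_p(w_1-w_2)\big).$$
The mixed volume of the corresponding segment and triangle is $1+2|2|_p$. This is $3$ for odd $p$ and $2$ for $p=2$, which is the exceptional rank observed in [RL26].

### 1.3. Perfect nondegeneracy

Let $J_w=\{j\in J:w(j)>0\}$. If $B\subset J_w$ is a basis of $\mathbb QJ_w$, write $j=\sum_{i\in B}c_{ji}\,i$ for $j\in J_w$. Call $B$ **$w$-adapted** if
$$|c_{ji}|_p\,w(j)\le w(i)\qquad(j\in J_w,\ i\in B).$$
Adapted bases exist by Lemma 5.

For $c\in\mathbb Q^\times$, let $c^*\in\mathbb F_p^\times$ be the reduction of the unit $c|c|_p$. For $i\in B$, put
$$g_i(x)=\sum_{\substack{j\in J_w\\ |c_{ji}|_p\,w(j)=w(i)}}c_{ji}^*\,(a_jx^j)^{|c_{ji}|_p}. \tag{2}$$
The exponents $|c_{ji}|_p$ lie in $p^{\mathbb Z}$, so $g_i$ is a well-defined function on $T(k)$.

**Definition.** The polynomial $f_a$ is *perfectly nondegenerate* (for $J$) if, for every $w$ with $J_w\neq\emptyset$ and every $w$-adapted $B$, the functions $g_i$ $(i\in B)$ have no common zero in $T(k)$. Let $U_J$ be the set of such $a$.

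Only finitely many systems (2) occur. It suffices to check one adapted basis for each $w$; see §4.

### 1.4. New results

**Theorem 1.** *Let $p$ be any prime, and let $J$ span $\mathbb R^n$.*

(a) *The set $U_J$ is a nonempty Zariski-open subset of $\mathbb A^J$.*

(b) *Let $a\in U_J$. For every Kummer sheaf $\mathcal K$ on $T$, the group $H^i_c(T,\mathcal K\otimes\mathcal L(f_a))$ vanishes for $i\neq n$ and has dimension $d_p(J)$ for $i=n$. In particular, if $a\in\mathbb F_q^J$, then $L(T,f_a;t)^{(-1)^{n-1}}$ is a polynomial of degree $d_p(J)$.*

(c) *If $a\notin U_J$, then $0\le D(f_a)<d_p(J)$.*

Thus the bound $D(f_a)\le d_p(J)$ is sharp for every $J$ and $p$, and the cases of equality are known exactly. For $a\in U_J$, Deligne's theorem [De] bounds the associated sums, with any multiplicative twist, by $d_p(J)q^{n/2}$.

For the affine version, write $Q(t)^\delta=Q(t)/Q(qt)$. Let $I\subset\{1,\dots,n\}$, and suppose $j_l\ge0$ for all $j\in J$ and $l\in I$. For $A\subset I$, put $J_A=\{j\in J:j_l=0\text{ for }l\in A\}$.

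**Theorem 2.** *Let $J$ have rank $r$, and suppose $\operatorname{rank}J_A=r-|A|$ for all $A\subset I$. Let $f=f_a$, with $a\in\mathbb F_q^J$, be perfectly nondegenerate. Then*
$$L(\mathbb G_m^{n-|I|}\times\mathbb A^I,f;t)^{(-1)^{n-1}}=Q(t)^{\delta^{n-r}},$$
*where $Q$ is a polynomial of degree $\sum_{A\subset I}(-1)^{|A|}d_p(J_A)$. If every face of the cone $\mathbb R_{\ge0}J$ is generated by some $J_A$, then all reciprocal roots of $Q$ have absolute value $q^{r/2}$.*

These theorems contain the results of [AS09] listed in §1.1. Their upper bound, applied to a general $a$, gives $d_p(J)\le v_p(J)$. If $f$ is nondegenerate in their sense, then $D(f)=v_p(J)$. Theorem 1 then shows that $f$ is perfectly nondegenerate and that $d_p(J)=v_p(J)$.

The extension is strict even for very simple supports. If $J$ consists of all nonconstant monomials of degree at most $d$, and $p\mid d$, then §8 gives
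$$d_p(J)=(d-1)d^{n-1}<d^n=v_p(J).$$
The examples in §8 also show that $v_p(J)/d_p(J)$ is unbounded for fixed $n$ and $p$. We do not address the $p$-adic estimates of [AS09].

**Theorem 3.** *Let $f\in\mathbb F_q[x_1,\dots,x_n]$ have degree $d>0$ divisible by $p$, and let $f^{(m)}$ be its homogeneous parts. Let $e$ be the largest prime-to-$p$ part of an integer $m\geq1$ with $f^{(m)}\ne0$. Choose $h$ with $ep^h\le d<ep^{h+1}$, and put*
$$\Lambda=\sum_{s=0}^h\big(f^{(ep^s)}\big)^{p^{h-s}}.$$
*Suppose that $\Lambda\neq0$, and that $\Lambda,\partial_1f^{(d)},\dots,\partial_nf^{(d)}$ have no common zero in $\mathbb P^{n-1}(k)$. Then $L(\mathbb A^n,f;t)^{(-1)^{n-1}}$ is a polynomial of degree*
$$\frac{e(d-1)^n+(-1)^n(d-e)}{d},$$
*and all its reciprocal roots have absolute value $q^{n/2}$.*

Katz's theorem [Kz, 3.6.5] and its generalization [AS09, Proposition 5.1] are cases with $\Lambda=f^{(d)}$.

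If the second highest degree $d_1$ in $f$ is prime to $p$ and exceeds $d/p$, then $\Lambda=f^{(d_1)}$. In this situation [AS00] proves polynomiality under the stronger condition $d_1/d>p/(p^2-p+1)$ and conjectures purity. Rojas-León [RL06] proved that conjecture when $f^{(d)}=0$ is smooth. Theorem 3 needs neither smoothness nor a restriction on the gap between degrees.

**Corollary 4.** (a) *Let $n\geq1$, let $A\subset\mathbb Z^n$ be a finite set that affinely spans $\mathbb R^n$, and let $g$ be supported in $A$. Then*
$$(-1)^{n-1}\chi_c(\{x\in T:g(x)=0\})\le d_p(A\times\{1\}).$$
*Equality holds exactly when $yg(x)$ is perfectly nondegenerate. In particular it holds for general $g$.*

(b) *Let $\alpha:\mathbb G_m^N\to\mathbb G_m^r$ be a homomorphism whose reduced kernel has $c$ components and identity component $T$. Let $J$ be the set of nontrivial characters of $T$ given by the coordinates $y_1,\dots,y_N$. For any Kummer sheaf $\mathcal K$, the complex $R\alpha_!(\mathcal K\otimes\mathcal L(\sum y_i))$ has generic rank $c\,d_p(J)$ on the image of $\alpha$.*

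Part (a) is the Kouchnirenko–Khovanskii formula for the Euler characteristic, in a form valid in every characteristic. Part (b) gives the generic rank at the primes excluded in [RL26, Theorem 1].

### 1.5. Method and credit

We compute the Euler characteristic as the self-intersection of the diagonal in a dilatation of $T\times T$. This idea comes from the ramification theory of Abbes and Saito; see [Sa], which generalizes Kato's formula [Ka]. The new point is to dilate separately along each monomial. The resulting variety is smooth after perfection, and its local coordinates are given by adapted bases.

Lemma 5 is the exchange argument for valuated matroids [DW]. Related matroid formulas count roots of polynomial systems in characteristic zero [KKS]. The use of toric compactifications for vanishing and purity follows [DL]. The description of the family of sums as a Fourier transform is that of [Fu].

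## 2. Standard facts

Cohomology is geometric, and Tate twists are omitted. We use the standard theory of perverse sheaves [BBD] and the following facts.

**(F1)** Perfection does not change the étale topos, so we may extract $p$-power roots of functions. Call $Z\to X$ *perfectly smooth* if, locally on $Z$, its perfection is étale over that of $X\times\mathbb A^n$. Such a map is locally the perfection of a smooth map, up to perfection of its source and target. Hence smooth base change and local acyclicity hold for it. We have $\mathcal L(g^p)\cong\mathcal L(g)$. Also $R\Gamma_c(\mathbb A^r,\mathcal L(g))=0$ if $g$ is a nonzero linear form.

**(F2)** A Kummer sheaf $\mathcal K$ is the rank one sheaf attached to a continuous character of the tame fundamental group of a torus. It satisfies $\mathcal K(xu)\cong\mathcal K(x)\otimes\mathcal K(u)$. Its direct image under an isogeny is a sum of Kummer sheaves.

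On $\mathbb G_m$, a nontrivial $\mathcal K$ has no cohomology. For any $\mathcal K$, the space $H^*_c(\mathbb G_m,\mathcal K\otimes\mathcal L(x))$ is one-dimensional and lies in degree $1$. If $\jmath$ embeds $T$ in a smooth toric variety and $\mathcal K$ is nontrivial along the generator of every ray, then $\jmath_!\mathcal K=R\jmath_*\mathcal K$.

**(F3)** Call $\mathcal K$ *pro-$\ell$* if its character is trivial modulo the maximal ideal of $\overline{\mathbb Z}_\ell$. Twisting by such a sheaf preserves $\chi_c$, since $\chi_c$ can be computed after reduction.

The pro-$\ell$ Kummer sheaves are parametrized by an irreducible scheme. For $\mathcal F$ lisse on $T$, the map $H^*_c(T,\mathcal F\otimes\mathcal K)\to H^*(T,\mathcal F\otimes\mathcal K)$ is an isomorphism for $\mathcal K$ outside a proper closed subset [GL, Corollaire 2.3.2]. By Artin vanishing, both sides are then concentrated in degree $n$. Prescribing the restriction of $\mathcal K$ to a nonzero cocharacter is also a proper closed condition.

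**(F4)** The Fourier transforms on a vector space defined with $!$ and with $*$ agree, via the map forgetting supports. The Fourier transform $\mathrm{FT}$ is an equivalence and preserves perverse sheaves [La, §§1.2–1.3].

In §§3–6 we assume that $J$ spans $\mathbb R^n$.

## 3. Adapted bases and the fan

**Lemma 5.** *A basis $B\subset J_w$ of $\mathbb QJ_w$ is adapted if and only if it maximizes $|\det B|_p\prod_{i\in B}w(i)$ among such bases. Here determinants are taken in any fixed basis of $\mathbb QJ_w$.*

*Proof.* Replacing $i$ by $j$ multiplies this quantity by $|c_{ji}|_pw(j)/w(i)$. So a maximizer is adapted.

Conversely, let $B$ be adapted and let $B_1\subset J_w$ be another basis. By the ultrametric inequality, there is a bijection $\beta:B_1\to B$ with
$$\left|\frac{\det B_1}{\det B}\right|_p\le\prod_{j\in B_1}|c_{j,\beta(j)}|_p\le\frac{\prod_{i\in B}w(i)}{\prod_{j\in B_1}w(j)}.\qquad\square$$

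Consider the finitely many linear forms $w\mapsto w(j)$ and $w\mapsto|c_{ji}|_pw(j)-w(i)$. Here the $c_{ji}$ come from all independent subsets $B\subset J$ and all $j\in J\cap\mathbb QB$. Fix a smooth projective fan $\Sigma$ such that each of these forms has constant sign ($+$, $0$ or $-$) on the relative interior of each cone.

The set $J_w$, the adapted bases and the systems (2) then depend only on the cone $\sigma$ containing $w$ in its relative interior. We write $J_\sigma=J_w$. By Lemma 5, for $B$ adapted,
$$\phi_J|_\sigma=\begin{cases}|\det B|_p\prod_{i\in B}w(i)&\text{if }|B|=n,\\0&\text{otherwise.}\end{cases}\tag{3}$$

**Lemma 6.** *The set $U_J$ contains a dense open subset of $\mathbb A^J$.*

*Proof.* Fix one of the finitely many systems (2). Take $w$ rational and put $r=|B|\geq1$. The equation $g_i=0$ reads
$$a_i=-\sum_{j\notin B}c_{ji}^*\,a_j^{|c_{ji}|_p}\,x^{|c_{ji}|_pj-i},$$
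where $j$ runs over the indices occurring in (2). The exponents of $x$ lie in $\mathbb QJ_w\cap w^\perp$, which has dimension $r-1$. So the set of $a$ for which the system has a solution is an image of the perfection of $\mathbb A^{J\setminus B}\times\mathbb G_m^{r-1}$. It has dimension less than $|J|$. $\square$

Let $X$ be the toric variety of $\Sigma$, with the sign convention
$$X_\sigma=\operatorname{Spec}k[x^m:\ w(m)\le0\text{ for all }w\in\sigma].$$
Thus $w(m)$ measures the order of a pole. Every $k$-point of $X$ has the form $\xi=\xi(x_0,\sigma)\in X_\sigma$ with $x_0\in T(k)$. For a monomial regular on $X_\sigma$, the value $x^m(\xi)$ is $x_0^m$ if $m$ vanishes on $\sigma$, and is $0$ otherwise.

Let $X^\circ$ be the union of the $X_\sigma$ with $J_\sigma=\emptyset$. These cones subdivide $\{w:w(j)\le0\text{ for all }j\in J\}$. Hence there is a proper birational map
$$\rho:X^\circ\to Y:=\operatorname{Spec}k[\mathbb Z^n\cap\mathbb R_{\ge0}J].$$
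Each $f_a$ is regular on $Y$.

## 4. The dilatation

Let $W=T\times T$, with coordinates $(x,u)$, and put
$$z_j=x^j(u^j-1)\qquad(j\in J).$$
Let $P$ be the relative spectrum over $X\times T$ of the subalgebra $\mathcal O_{X\times T}[z_j:j\in J]$ of the function field of $W$.

Define $s_1,s_2:P\to X$ by $s_1=x$ and $s_2=xu$. The involution $(x,u)\mapsto(xu,u^{-1})$ sends $z_j$ to $-z_j$. It therefore lifts to $P$ and exchanges $s_1$ and $s_2$. The equations $u=1$, $z=0$ define a section $\varepsilon:X\to P$. Over $X^\circ$ we have $P=X^\circ\times T$.

Put $P_\sigma=s_1^{-1}(X_\sigma)$ and $P_\xi=s_1^{-1}(\xi)$. Let $T_\sigma$ be the reduced subgroup $\{u\in T:u^j=1\text{ for all }j\in J_\sigma\}$.

**Proposition 7.** *Let $w$ lie in the relative interior of $\sigma$, and let $B$ be $w$-adapted. Extend $B$ to a basis $B'\subset J$ of $\mathbb Q^n$. Put $\zeta_i=z_i$ for $i\in B$, and $\zeta_i=u^i-1$ for $i\in B'\setminus B$. After perfection, the following hold.*

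(i) *The map $(s_1,\zeta):P_\sigma\to X_\sigma\times\mathbb A^{B'}$ is étale. In particular, $s_1$ and $s_2$ are perfectly smooth.*

(ii) *For $\xi=\xi(x_0,\sigma)$, the functions $u$ and $(z_i)_{i\in B}$ identify $P_\xi$ with $T_\sigma\times\mathbb A^B$. On this fibre,*
$$z_j=\begin{cases}\displaystyle\sum_{i:\ |c_{ji}|_pw(j)=w(i)}c_{ji}^*\,x_0^j\,(z_i/x_0^i)^{1/|c_{ji}|_p}&\text{if }w(j)>0,\\[2mm] x_0^j(u^j-1)&\text{if }w(j)=0,\\ 0&\text{if }w(j)<0.\end{cases}\tag{4}$$

*Proof.* We work with perfections throughout. Let $R\subset X_\sigma\times\mathbb A^{B'}\times T$ be defined by
$$u^i=1+x^{-i}\zeta_i\quad(i\in B),\qquad u^i=1+\zeta_i\quad(i\in B'\setminus B).$$
The projection $R\to X_\sigma\times\mathbb A^{B'}$ is a base change of the map $T\to\mathbb A^{B'}$, $u\mapsto(u^i)$. That map is an isogeny followed by an open immersion, so its perfection is étale. Thus $R$ is étale over $X_\sigma\times\mathbb A^{B'}$. Its part over $T$ is $W$, which is therefore dense in $R$.

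We show that the natural map $P_\sigma\to R$ is an open immersion. For $j\notin J_\sigma$, the function $x^j$ is regular on $X_\sigma$. So $z_j$ is regular on $R$ and satisfies (4).

Choose an integer $\nu\geq1$ prime to $p$ such that all $\nu c_{ji}$ lie in $\mathbb Z[1/p]$. Fix $j\in J_\sigma$. For each $i$ with $c_{ji}\ne0$, write
$$\nu c_{ji}=q_in_i,\qquad q_i=1/|c_{ji}|_p,\qquad n_i\in\mathbb Z,$$
and put $y_i=(x^{-i}z_i)^{q_i}$. Since $q_i$ is a power of $p$, we have $u^{q_ii}=1+y_i$. Hence
$$u^{\nu j}-1=\prod_i(1+y_i)^{n_i}-1=\sum_iy_ir_i,$$
where $r_i$ is a polynomial in the $y_l$ and the $(1+y_l)^{-1}$ whose value at $y=0$ is $n_i$. Put $\Phi_j=1+u^j+\dots+u^{(\nu-1)j}$. Multiplying by $x^j$ gives
$$\Phi_j\,z_j=\sum_ix^{\,j-q_ii}\,z_i^{q_i}\,r_i. \tag{5}$$

Because $B$ is adapted, each $x^{j-q_ii}$ is regular on $X_\sigma$. So $\Phi_jz_j$ is regular on $R$. The function $x^{-j}z_j=u^j-1$ is also regular on $R$. Consequently all $z_j$ are regular on the open set
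$$R^\circ=\bigcap_{j\in J_\sigma}\big(\{\Phi_j\ne0\}\cup\{x^{-j}\neq0\}\big).$$
This gives a map $R^\circ\to P_\sigma$.

Conversely, at a point of $P_\sigma$ where $x^{-j}=0$, we have $u^j=1$ and hence $\Phi_j=\nu\ne0$. So $P_\sigma$ maps into $R^\circ$. Both maps are the identity on the dense open set $W$, so they are mutually inverse. This proves (i).

At $\xi$ we have $x^{-j}=0$ for all $j\in J_\sigma$. So $R_\xi=\{u:u^i=1\text{ for }i\in B\}\times\mathbb A^B$, and $u^{\nu j}=1$ on it for $j\in J_\sigma$. There $\Phi_j\neq0$ is equivalent to $u^j=1$. Hence $R^\circ_\xi=T_\sigma\times\mathbb A^B$. On this fibre $\Phi_j=\nu$ and $r_i=n_i=\nu c_{ji}^*$, so (5) becomes (4). $\square$

The function $F_a=\sum_j a_jz_j$ is regular on $P$, and it equals $f_a(xu)-f_a(x)$ on $W$. Substitute (4) into $F_a$, and raise the term indexed by $(j,i)$ to the power $|c_{ji}|_p$. By (F1), on $P_\xi=T_\sigma\times\mathbb A^B$ we obtain
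$$\mathcal L(F_a)\cong\mathcal L\Big(\sum_{w(j)=0}a_jx_0^j(u^j-1)\Big)\boxtimes\mathcal L\Big(\sum_{i\in B}g_i(x_0)\,x_0^{-i}z_i\Big). \tag{6}$$

Thus all $g_i$ vanish at $x_0$ exactly when $\mathcal L(F_a)$ is trivial on $P_\xi\cap\{u=1\}$. This condition does not involve $B$, so one adapted basis for each $w$ suffices.

## 5. Proof of Theorem 1(b)

Fix $a\in U_J$ and a Kummer sheaf $\mathcal K$. Put
$$\mathcal F=\mathcal K\otimes\mathcal L(f_a)\ \text{ on }T,\qquad \mathcal H=u^*\mathcal K\otimes\mathcal L(F_a)\ \text{ on }P.$$
The sheaf $\mathcal H$ is lisse on all of $P$. On $W$ it is $s_1^*\mathcal F^\vee\otimes s_2^*\mathcal F$.

**Lemma 8.** *Let $E$ be a sheaf on $X^\circ$ with $s_2^*E\cong s_1^*E\otimes u^*\mathcal K$. Then the map*
$$H_c^*(X^\circ,E\otimes\mathcal L(f_a))\to H^*(X^\circ,E\otimes\mathcal L(f_a))$$
*is an isomorphism.*

*Proof.* Let $K$ be the derived direct image of $E\otimes\mathcal L(f_a)$ under $X^\circ\hookrightarrow X$. Since $X$ is proper, it suffices to show that $K_\xi=0$ for $\xi\notin X^\circ$.

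We have $s_1^{-1}X^\circ=s_2^{-1}X^\circ$. Smooth base change for $s_1$ and $s_2$, together with the projection formula for the lisse sheaf $\mathcal H$, gives
$$s_2^*K\cong s_1^*K\otimes\mathcal H\quad\text{on }P.$$
Restrict this to $\{1\}\times\mathbb A^B\subset P_\xi$. There $s_1$ and $s_2$ are both constant with value $\xi$. By (6) and nondegeneracy, $\mathcal H$ restricts to the Artin–Schreier sheaf of a nonzero linear form. Applying $R\Gamma_c$ gives $K_\xi[-2|B|]=0$. $\square$

**Vanishing.** Apply Lemma 8 to $E=\jmath_!\mathcal K$, where $\jmath:T\hookrightarrow X^\circ$. Since $\rho$ is proper,
$$H^i_c(T,\mathcal F)=H^i(X^\circ,\jmath_!\mathcal F)=H^i(Y,(\rho\jmath)_!\mathcal F).$$
The map $\rho\jmath$ is an open immersion and $Y$ is affine, so this group vanishes for $i>n$. It vanishes for $i<n$ because $T$ is smooth and affine.

It remains to compute the Euler characteristic. By (F3), we may assume that $\mathcal K$ is nontrivial along every ray of $\Sigma$. Then (F2) and Lemma 8 give
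$$H^*_c(T,\mathcal F)\xrightarrow{\ \sim\ }H^*(T,\mathcal F). \tag{7}$$

**Step 1: the boundary of $P$ is acyclic.** We claim that $R\Gamma_c(P_\xi,\mathcal H)=0$ for every $\xi=\xi(x_0,\sigma)\notin T$.

If $J_\sigma\ne\emptyset$, this follows from (6) and the Künneth formula. If $J_\sigma=\emptyset$, then $P_\xi=T$. A ray of $\sigma$ defines a direct factor $\mathbb G_m$ of $T$. The function $F_a|_{P_\xi}$ is invariant under this factor, and $\mathcal K$ is nontrivial on it. The claim again follows from the Künneth formula.

Consequently
$$H_c^*(W,\mathcal H)\xrightarrow{\ \sim\ }H^*_c(P,\mathcal H). \tag{8}$$

**Step 2: the dimension is a self-intersection number.** By Proposition 7(i), $\varepsilon(X_\sigma)$ is open and closed in $\zeta^{-1}(0)$. So $\varepsilon^!\overline{\mathbb Q}_\ell$ is a rank one local system placed in degree $2n$. Over $T$ it is trivialized by the cycle class of the reduced subvariety $\{u=1\}$ of $W$; this class is taken before perfection. Since $X$ is normal, the trivialization extends to a generator
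$$\tau\in H^{2n}_{\varepsilon(X)}(P,\overline{\mathbb Q}_\ell).$$
Let $\eta\in H^{2n}(X,\overline{\mathbb Q}_\ell)$ be its restriction to $X$. We claim that
$$\int_X\eta=(-1)^n\dim H^n_c(T,\mathcal F). \tag{9}$$

The sheaf $\varepsilon^*\mathcal H$ is trivial. Choose the trivialization that restricts on $T$ to the evaluation $\mathcal F^\vee\otimes\mathcal F\to\overline{\mathbb Q}_\ell$. Then $\tau$ defines a class in $H^{2n}_{\varepsilon(X)}(P,\mathcal H)$. Since $X$ is proper, this gives a class in $H^{2n}_c(P,\mathcal H)$. By (8), the latter comes from a unique $\gamma\in H^{2n}_c(W,\mathcal H)$. Restricting along $\varepsilon$ gives
$$\int_X\eta=\int_T\varepsilon^*\gamma.$$

The image of $\gamma$ in $H^{2n}(W,\mathcal H)$ is the class of the diagonal. Hence
$$\int_W\gamma\cup\beta=\int_T\varepsilon^*\beta\qquad\text{for all }\beta\in H^{2n}_c(W,\mathcal H^\vee). \tag{10}$$
By (7) and Poincaré duality, $H_c^*(T,\mathcal F^\vee)$ is concentrated in degree $n$, and the cup product pairs it perfectly with $H^n_c(T,\mathcal F)$. Choose bases $(\alpha_l^\vee)$ and $(\alpha_l)$ with $\int_T\alpha_l^\vee\cup\alpha_m=\delta_{lm}$.

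Identify $W$ with $T\times T$ via $(s_1,s_2)$. For $\beta=\alpha_l\boxtimes\alpha_m^\vee$, the right side of (10) is $(-1)^n\delta_{lm}$. The Künneth formula then forces
$$\gamma=(-1)^n\sum_l\alpha_l^\vee\boxtimes\alpha_l.$$
Restricting to the diagonal proves (9).

**Step 3: localization.** Let $T$ act on $P$ by $g\cdot(x,u)=(gx,u)$. Then $\varepsilon$ is equivariant, and $z_j(g\cdot y)=g^jz_j(y)$.

Repeat the construction of $\tau$ and $\eta$ on the Borel constructions $(P\times \mathsf E)/T$ and $(X\times \mathsf E)/T$, where $\mathsf E=(\mathbb A^{n+1}\setminus0)^n$. These are Zariski locally trivial bundles over $(\mathbb P^n)^n$. We obtain equivariant lifts $\tau_T$ and $\eta_T$. Identify the equivariant cohomology of a point, in degrees at most $2n$, with polynomials in $w$, so that the character $m$ has first Chern class $w(m)$.

Let $\sigma$ be a maximal cone, with fixed point $\xi_\sigma$. The map $\zeta:P_\sigma\to\mathbb A^{B'}$ is equivariant. Its weights are $i$ for $i\in B$, and $0$ for $i\in B'\setminus B$. Near $\varepsilon(X_\sigma)$, the pullback of the equivariant class of $0\in\mathbb A^{B'}$ is $\mu\tau_T$ for some constant $\mu$.

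We can compute $\mu$ on the smooth variety $W$. It is the multiplicity at $u=1$ of the group scheme $\{u:u^i=1\text{ for }i\in B'\}$. This is the $p$-part of its order, so $\mu=1/|\det B'|_p$.

Restricting to the fixed point, we find that $\eta_T|_{\xi_\sigma}$ is $|\det B'|_p$ times the product of the weights of $\zeta$. By (3), this is $\phi_\sigma$.

The local coordinates on $X$ at $\xi_\sigma$ are the $x^{-m_{\sigma,l}}$, so the tangent weights are the $-m_{\sigma,l}$. The localization formula [EG] says that the integral of an equivariant class is the sum of its restrictions to the fixed points, each divided by the product of the tangent weights. It applies to $\eta_T$, because the equivariant cohomology of $X$ is spanned by algebraic classes. Therefore
$$\int_X\eta=\sum_\sigma\frac{\phi_\sigma}{\prod_l(-m_{\sigma,l})}=(-1)^nd_p(J).$$
Together with (9), this proves Theorem 1(b). $\square$

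## 6. Proof of Theorem 1(a) and (c)

**Lemma 9.** *Let $T'$ be a torus. Let $\iota:T'\to\mathbb A^N$ be given by $N$ characters that span its rational character space. There is a finite set of nonzero cocharacters such that, if $\mathcal K$ is nontrivial along each of them, the following hold.*

(i) *The map $\iota_!\mathcal K\to R\iota_*\mathcal K$ is an isomorphism.*

(ii) *The perverse sheaf $\mathrm{FT}(\iota_!\mathcal K[\dim T'])$ is the intermediate extension of a nonzero lisse sheaf on a dense open subset of $\mathbb A^N$.*

*Proof.* As in the construction of $X^\circ$, the map $\iota$ extends to a proper map from a smooth toric variety. Take the generators of its rays as the finite set. Then (i) follows from (F2).

Factor $\iota$ as an isogeny onto a subtorus $T''\subset\mathbb G_m^N$, followed by the immersion $\iota'':T''\to\mathbb A^N$. Then $\iota_!\mathcal K$ is a sum of terms $\iota''_!\mathcal K''$, with $\mathcal K''$ Kummer. By (i), each $\iota''_!\mathcal K''[\dim T']$ is an intermediate extension, hence a simple perverse sheaf. Its Fourier transform is also simple.

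Choose a subset of the $N$ characters that is a rational basis, and consider the stalk of this transform at the indicator vector of the subset. Push forward along the corresponding isogeny $T''\to\mathbb G_m^{\dim T'}$. By (F2), the stalk is nonzero in degree $-N$. A perverse sheaf with this property has support of dimension $N$. So every simple summand has full support, which proves (ii). $\square$

Call $\mathcal K$ *general* if it satisfies the condition of Lemma 9 in the following finitely many situations:

* the torus $T$ with the characters $J$;
* the identity component $T_\sigma^0$ with the characters $j\in J$ that vanish on $\sigma$, whenever these span its rational character space.

Fix a general $\mathcal K$. Let $S=\mathbb A^J$ be the space of coefficients, and put
$$\mathcal G=R\mathrm{pr}_{S!}(\mathcal K\otimes\mathcal L(f_a(x))).$$
Up to a shift, this is the Fourier transform in Lemma 9. Let $V\subset S$ be the largest open set on which $\mathcal G$ is a shifted lisse sheaf. By Lemma 6 and Theorem 1(b), its rank there is $d_p(J)$.

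Since $\mathcal G$ is a shifted intermediate extension, its lowest cohomology sheaf $\mathcal H^n(\mathcal G)$ is the ordinary direct image from $V$. The stalk of this sheaf at $a$ is the space of invariants of the local monodromy at $a$. By purity of the branch locus, the lisse sheaf extends over a neighbourhood of $a$ if that monodromy is trivial. Therefore
$$\dim H^n_c(T,\mathcal K\otimes\mathcal L(f_a))\le d_p(J),\quad\text{with equality if and only if }a\in V. \tag{11}$$
In particular $U_J\subset V$.

**Proposition 10.** *We have $V=U_J$.*

*Proof.* Suppose that $a^0\in V$, and that for $a=a^0$ the system (2) attached to $(w,B)$ has a solution $x_0$. We may take $w$ rational.

*Choice of $w$.* The polyhedron
$$\{w':\ w'=w\text{ on }J_w,\ \ w'(j)\le0\text{ for }j\in J\setminus J_w\}$$
is nonempty. It contains no line, because $J$ spans. Replace $w$ by one of its vertices, and scale to make $w$ integral. The system (2) is unchanged. Now the $j\in J$ with $w(j)=0$ span $\mathbb Q^n/\mathbb QJ_w$. This is the rational character space of $T^0_\sigma$, where $\sigma$ contains $w$ in its relative interior.

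Let $C=\mathbb A^1$, with coordinate $\pi$. Define $c:C\to X$ by $x^m=x_0^m\pi^{-w(m)}$. Then $c(0)=\xi=\xi(x_0,\sigma)$. Consider the perfectly smooth map
$$h:(P\times_{s_1,X}C)\times S\to C\times S.$$
On its source we have the lisse sheaf $\mathcal H=u^*\mathcal K\otimes\mathcal L(\sum a_jz_j)$. Let $h_0:P_\xi\times S\to S$ be the restriction of $h$ to $\pi=0$. We study the map forgetting supports,
$$\theta:Rh_{0!}\mathcal H\to Rh_{0*}\mathcal H.$$

*The map $\theta$ vanishes on $V$.* Let $\Psi$ denote nearby cycles at $\pi=0$. The specialization and base change maps form a commutative diagram
$$\begin{array}{ccccc}
Rh_{0!}\mathcal H&\to&(Rh_*\mathcal H)|_{\pi=0}&\to&Rh_{0*}\mathcal H\\
\downarrow&&\downarrow&&\downarrow\\
\Psi(Rh_!\mathcal H)&\to&\Psi(Rh_*\mathcal H)&\to&Rh_{0*}\Psi\mathcal H .
\end{array}$$
The top composite is $\theta$. The right vertical map is an isomorphism by local acyclicity. So it suffices to show that $\Psi(Rh_!\mathcal H)$ vanishes on $V$.

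Over $\pi\ne0$, the substitution $x=c(\pi)u$ gives
$$Rh_!\mathcal H\cong\mathrm{pr}_S^*\mathcal G\otimes\mathcal M,\qquad \mathcal M=c^*\mathcal K^\vee\otimes\mathcal L\Big(-\sum_j a_jx_0^j\pi^{-w(j)}\Big).$$
As $\mathcal G$ is lisse on $V$, it suffices to show that $\Psi\mathcal M=0$.

Choose $j\in J_w$, and let $b\in\mathbb G_a$ act on $C\times S$ by $a_j\mapsto a_j+b\pi^{w(j)}$. The action map and the projection $\mathbb G_a\times C\times S\to C\times S$ are smooth, and they agree over $\pi=0$. The two pullbacks of $\mathcal M$ differ by the factor $\mathcal L(-x_0^jb)$. Hence
$$\overline{\mathbb Q}_\ell\boxtimes\Psi\mathcal M\cong\mathcal L(-x_0^jb)\boxtimes\Psi\mathcal M.$$
Taking compactly supported cohomology along $\mathbb G_a$ gives $\Psi\mathcal M=0$.

*A direct summand of $\theta$ is an isomorphism.* The map $\theta$ is a direct sum over the connected components of $P_\xi$. Consider the component $G=T^0_\sigma\times\mathbb A^B$. By (4), after perfection the map $z:G\to\mathbb A^J$ is the product of two maps:

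* a closed immersion $\mathbb A^B\to\mathbb A^{J_w}$;
* the monomial map $(u^j)_{w(j)=0}$ on $T_\sigma^0$, followed by an affine-linear embedding into $\mathbb A^{J\setminus J_w}$.

By Lemma 9(i), the map $z_!u^*\mathcal K\to Rz_*u^*\mathcal K$ is an isomorphism. Up to a shift, the summand of $\theta$ belonging to $G$ is the natural map from the $!$-Fourier transform of the first complex to the $*$-Fourier transform of the second. By (F4) it is an isomorphism.

Since $\theta$ vanishes on $V$, it follows that
$$R\Gamma_c(G,u^*\mathcal K\otimes\mathcal L(F_a))=0\qquad\text{for all }a\in V. \tag{12}$$

*The contradiction.* Choose $a\in V$ with $a_j=a_j^0$ for $j\in J_w$, and with the remaining coordinates general. This is possible because $V$ is open and contains $a^0$. We still have $g_i(x_0)=0$ for all $i$, so the factor on $\mathbb A^B$ in (6) is trivial. By Lemma 9(ii), the factor on $T_\sigma^0$, twisted by $\mathcal K$, has nonzero compactly supported cohomology. The Künneth formula now contradicts (12). $\square$

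Proposition 10 proves Theorem 1(a).

For (c), let $a\notin U_J$. By (F3), choose a general pro-$\ell$ sheaf $\mathcal K$ such that $H^*_c(T,\mathcal K\otimes\mathcal L(f_a))$ is concentrated in degree $n$. Then
$$D(f_a)=\dim H^n_c(T,\mathcal K\otimes\mathcal L(f_a)).$$
This is nonnegative, and it is less than $d_p(J)$ by (11) and Proposition 10. Theorem 1 is proved. $\square$

## 7. Proof of Theorem 2

Let $f_A=\sum_{j\in J_A}a_jx^j$. This polynomial is perfectly nondegenerate for $J_A$. Indeed, given $w$, make its coordinates in $A$ sufficiently negative. The values of $w$ on $J_A$ do not change, and $J_w$ becomes $(J_A)_w$.

Let $O_A$ be the torus with character group $\mathbb Z^n\cap\mathbb RJ_A$. It has dimension $r-|A|$. The polynomial $f_A$ descends to $O_A$ and is perfectly nondegenerate there. By Theorem 1, $H^*_c(O_A,\mathcal L(f_A))$ is concentrated in degree $r-|A|$ and has dimension $d_p(J_A)$. Let $Q_A(t)=\det(1-t\,\mathrm{Frob})$ on this space.

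The stratum of $\mathbb G_m^{n-|I|}\times\mathbb A^I$ indexed by $A$ is isomorphic to $O_A\times\mathbb G_m^{n-r}$. On it, $f$ is pulled back from the first factor. The formula in the theorem therefore holds with
$$Q=\prod_{A\subset I}Q_A^{(-1)^{|A|}},$$
a rational function of the stated degree.

**Polynomiality.** Consider the coordinate projection $\mathbb RJ\to\mathbb R^I$. For each $l\in I$ we have $J_{I\setminus\{l\}}\neq J_I$. So the image of $\mathbb R_{\ge0}J$ contains every positive coordinate axis, and it equals the positive orthant. By the rank hypothesis, the kernel of the projection is $\mathbb RJ_I$. Hence
$$Z=\operatorname{Spec}\mathbb F_q[x^m:\ m\in\mathbb Z^n\cap\mathbb RJ,\ m_l\ge0\text{ for }l\in I]$$
is a simplicial affine toric variety whose orbits are the $O_A$. We have $Q=L(Z,f;t)^{(-1)^{r-1}}$.

The stratification by orbits gives $H_c^i(Z,\mathcal L(f))=0$ for $i>r$. A simplicial toric variety is a $\overline{\mathbb Q}_\ell$-homology manifold. So duality and Artin vanishing give the same vanishing for $i<r$. Thus $Q=\det(1-t\,\mathrm{Frob}\mid H^r_c(Z,\mathcal L(f)))$ is a polynomial.

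**Purity.** Suppose that every face is generated by some $J_A$. Then $J_I$ generates the smallest face, which is a linear space. So $Z$ is the variety $Y$ of §3, formed in the lattice $\mathbb Z^n\cap\mathbb RJ$.

Since $Y$ is a homology manifold and $\rho$ is proper and birational, the map $\overline{\mathbb Q}_\ell\to R\rho_*\overline{\mathbb Q}_\ell$ is split by its Verdier dual. Hence $H^r_c(Y,\mathcal L(f))$ embeds in $H^r_c(X^\circ,\mathcal L(f))$.

By Lemma 8 with $E$ and $\mathcal K$ trivial, the latter group equals $H^r(X^\circ,\mathcal L(f))$. As $X^\circ$ is smooth, its weights are both at most $r$ and at least $r$ by [De, 3.3.4–3.3.5]. $\square$

## 8. Applications

### Proof of Theorem 3

We may assume $f(0)=0$. Write $\deg j=\sum_l j_l$. The support of $f$ lies in
$$J=\{j\in\mathbb N^n:\ 1\le\deg j\le d,\ \ \deg j\cdot|\deg j|_p\le e\}.$$
This set contains all exponents of degree $d$ or $e$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb Z^n$.

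**Adapted bases.** Let $J_w\ne\emptyset$. By symmetry we may assume $w_1=\max_lw_l>0$. Put
$$b_1=e\,\mathbf e_1,\qquad b_l=(d-1)\mathbf e_1+\mathbf e_l\quad(l\ge2).$$
Then
$$j=c_jb_1+\sum_{l\ge2}j_lb_l,\qquad c_j=\frac1e\Big(\deg j-d\sum_{l\ge2}j_l\Big).$$
Let $j\in J_w$. If $l\geq2$ and $j_l>0$, then $w(j)\le w(b_l)$. Also $|c_j|_p\le\max(|\deg j|_p,|d|_p)$, so
$$|c_j|_p\,w(j)\le|c_j|_p(\deg j)\,w_1\le e\,w_1=w(b_1). \tag{13}$$
Hence $\{b_l:w(b_l)>0\}$ is an adapted basis.

**The degree.** The determinant of $b_1,\dots,b_n$ is $e$, a $p$-adic unit. By (3),
$$\phi_J(w)=\frac ed\prod_{l=1}^n\big((d-1)\max(0,w_1,\dots,w_n)+w_l\big)_+ .$$
Let $\Delta_0=\operatorname{conv}(0,\mathbf e_1,\dots,\mathbf e_n)$. The $l$-th factor is the support function of $\operatorname{conv}(\{0\}\cup(\mathbf e_l+(d-1)\Delta_0))$. This polytope contains the segment $[0,d\mathbf e_l]$ and is contained in $d\Delta_0$. By monotonicity, the mixed volume of these $n$ polytopes is $d^n$. Therefore
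$$d_p(J)=e\,d^{n-1}.$$
For comparison, $v_p(J)=d^n$. The degree in Theorem 2, with $I=\{1,\dots,n\}$, is
$$(-1)^n+\sum_{m=1}^n(-1)^{n-m}\binom nm e\,d^{m-1}=\frac{e(d-1)^n+(-1)^n(d-e)}d.$$

**The equations.** Let $\Omega=\{l:w_l=w_1\}$. A subscript $\Omega$ denotes restriction to the coordinate subspace $k^\Omega$. For $l\in\Omega\setminus\{1\}$, formula (2) gives
$$g_{b_l}=x_l\,\partial_lf^{(d)}_\Omega.$$

Equality holds throughout (13) exactly when $j$ is supported in $\Omega$, $\deg j=ep^s$ for some $s$, and $|c_j|_p=p^{-s}$. If $\deg j=ep^s$, then
$$c_j/p^s=1-\frac d{ep^s}\sum_{l\ge2}j_l.$$
Here $d/(ep^s)$ lies in $p\mathbb Z_p$ unless $d=ep^s$, because the prime-to-$p$ part of $d$ is at most $e$. It follows that
$$g_{b_1}^{\,p^h}=\begin{cases}\Lambda_\Omega&\text{if }d\ne ep^h,\\ \Lambda_\Omega-\sum_{l\in\Omega\setminus\{1\}}g_{b_l}&\text{if }d=ep^h.\end{cases}$$
Since $p\mid d$, Euler's relation gives $\sum_{l\in\Omega}x_l\partial_lf_\Omega^{(d)}=0$. So a solution of (2) yields a nonzero point of $k^\Omega$ at which $\Lambda_\Omega$ and the differential $\mathrm df^{(d)}_\Omega$ both vanish.

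**General coordinates.** Call a nonzero subspace $H\subset k^n$ *good* if $\Lambda|_H\ne0$, and if $\Lambda|_H$ and $\mathrm d(f^{(d)}|_H)$ have no common zero in $\mathbb P(H)$. This is an open condition on the Grassmannian. By hypothesis, $k^n$ is good.

Let $H$ be good with $\dim H\ge2$, and let $H'\subset H$ be a hyperplane that is not good. Then one of the following holds:

* $\Lambda|_{H'}=0$, which happens for only finitely many $H'$;
* $H'$ is the kernel of $\mathrm d(f^{(d)}|_H)$ at some point of the hypersurface $\Lambda=0$ in $\mathbb P(H)$.

Such hyperplanes form a set of dimension at most $\dim H-2$. So a general hyperplane of $H$ is good. By induction, a general subspace of each positive dimension is good.

After a general linear change of coordinates over a finite extension of $\mathbb F_q$, all nonzero coordinate subspaces are therefore good. Then $f$ is perfectly nondegenerate for $J$. The proof of Theorem 2 shows that $H_c^*(\mathbb A^n,\mathcal L(f))$ is concentrated in degree $n$, is pure of weight $n$, and has the dimension computed above. These properties descend to $\mathbb F_q$. $\square$

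### Proof of Corollary 4

(a) Integrating along $y\in\mathbb A^1$ gives $\chi_c(T\times\mathbb A^1,\mathcal L(yg))=\chi_c(\{g=0\})$. The locus $y=0$ contributes $\chi_c(T)=0$. Hence $D(yg)=(-1)^{n+1}\chi_c(\{g=0\})$, and Theorem 1 applies.

(b) Each nonempty reduced fibre of $\alpha$ is a union of $c$ cosets $yT$. On $yT$, the function $\sum y_i$ is a constant plus $f_{a(y)}$, and the map $y\mapsto a(y)$ is dominant. The set of $y$ with $a(y)\notin U_J$ is a proper closed $T$-stable subset. Its image is therefore not dense in the image of $\alpha$. Apply Theorem 1(b) to each coset in a general fibre. $\square$
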